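\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\Var{\mathrm{Var}}
\def\Cin{\mathrm{Cin}}
\def\Pm{P_{\max}}

\begin{document}

\title{A quantum diffusion law far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The logarithmic spreading of a Brownian particle at absolute zero is usually deduced from the fluctuation-dissipation theorem. We show that it persists, as a sharp lower bound, in driven nonlinear systems where that theorem fails. If a constant force $F$ drags an autonomous, Ohmically damped system at mean velocity $\bar v$, the mean square displacement about the drift is, to leading order, at least $(2\hbar/\pi)(\bar v/F)\ln t$. This is a thermodynamic uncertainty relation at zero temperature, and the free particle saturates it. We give the bound at every time and temperature and extend it to arbitrary displacements. We also show that a drifting system must spread faster than $(\ln t)^2$ if the temperature is positive or if its response departs from Ohm's law. The proofs use energy conservation, the commutators of the outgoing radiation, and Wightman positivity. We verify their hypotheses for smooth periodic potentials of any strength.
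\end{abstract}

\maketitle

\section{Introduction}

A particle dragged through a viscous medium drifts at a steady rate and wanders about its mean position. Cooling the medium reduces the wandering, and a well designed potential or internal mechanism might reduce it further. How regular can the motion be made, if the medium is at absolute zero and the mechanism is arbitrary?

For a free particle the answer is known. Sinha and Sorkin \cite{SS} deduced a logarithmic law from the fluctuation-dissipation theorem (FDT); see also \cite{HA,FO}. Satpathi, Sinha and Sorkin \cite{SSS} rederived it from the consistent response function
\begin{equation}
R(t)=\mu\,(1-e^{-t/\tau})\,\theta(t). \label{R}
\end{equation}
For $\tau\ll t\ll t_{th}=\beta\hbar/\pi$, with $\beta=1/k_BT$, they found
\begin{equation}
\langle\Delta x^2\rangle\simeq\frac{2\hbar\mu}{\pi}\Big[\ln\frac{t}{\tau}+\gamma\Big], \label{old}
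\end{equation}
where $\gamma$ is Euler's constant, and they argued that the logarithm is robust. Their method stops working once a nonlinear system is driven, because the FDT then fails. The noise is still bounded below by the differential response \cite{Clerk,FHR}, but that response can vanish while the particle keeps moving.

Far from equilibrium, the standard tool is the thermodynamic uncertainty relation \cite{BS,GHPE,HG}. For classical overdamped motion it states that $\Var(\Delta x)\ge2k_BT(\bar v/F)\,t$. It can be violated by inertia \cite{Pietzonka} and by quantum coherence \cite{BHS,Yao}, and it is empty at $T=0$. So is its sharp analogue for non-interacting fermions \cite{BrS}. Other quantum relations treat Gaussian systems \cite{RHH}, or involve a dynamical activity in place of the dissipation \cite{Hasegawa,Blasi,PST}. No bound on the coefficient of linear growth can account for (\ref{old}), where that coefficient is zero. Logarithmic growth at finite current is known for an open fermionic channel \cite{LLL}, and has recently been proposed as a basis for precise clocks \cite{Meier}. To our knowledge, it has not been shown that an interacting system cannot do better.

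Here we prove that at $T=0$
\begin{equation}
\liminf_{t\to\infty}\frac{\Var(\Delta x)}{\ln t}\ \ge\ \frac{2\hbar}{\pi}\,\frac{\bar v}{F}. \label{new}
\end{equation}
Thus (\ref{old}), with the mobility read as $\bar v/F$, is the least spreading open to any autonomous system with Ohmic friction. No weak coupling, weak driving, Gaussian or Markov approximation is made.

The idea is to apply Wightman positivity to the emitted heat. Whatever the system does, the heat flux has a known commutator with itself, whose mean is fixed by the dissipated power. The first law then transfers the resulting fluctuations to the displacement. The separate ingredients are standard: input-output theory \cite{YD,GZ}, the Virasoro algebra of the energy flux \cite{CFT}, and the spectral uncertainty relation \cite{Clerk,TWC}. Rescaling of time has been used to bound fluctuations in Markovian systems \cite{Hasegawa}, and energy fluctuations have been identified as a resource for autonomous machines \cite{IM}.

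In Sec.~II we state the diffusion law and go through its regimes. In Sec.~III we derive it from positivity. Sec.~IV collects the conclusions and comments on experiments. The Appendix verifies the hypotheses for the nonlinear quantum Langevin equation.

\section{Diffusion law from energy conservation: a lower bound for driven nonlinear systems}

Consider $N$ coordinates $x_j$ with velocities $v_j$. Each feels a constant force $F_j$ and has its own Ohmic bath at temperature $T$. The main example is the quantum Langevin equation \cite{FLO},
\begin{equation}
m_j\dot v_j+\eta_jv_j+\partial_jU(x)=F_j+\xi_j(t), \label{QLE}
\end{equation}
where $U$ may be a Hermitian matrix acting on finitely many internal levels. The $\xi_j$ are independent thermal Gaussian fields with
\begin{equation}
[\xi_j(t),\xi_k(s)]=2i\hbar\eta_j\delta_{jk}\,\delta'(t-s). \label{ccr}
\end{equation}
For $N=1$ and $U=0$ the response function is (\ref{R}), with $\mu=1/\eta$ and $\tau=m/\eta$.

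An Ohmic bath acts like a semi-infinite string \cite{YD,GZ}, carrying incoming and outgoing waves
\begin{equation}
a_j=F_j+\xi_j,\qquad b_j=a_j-2\eta_jv_j. \label{io}
\end{equation}
Our results hold for any system with the following three properties.

(i) The outgoing waves are free fields with the commutators (\ref{ccr}).

(ii) Energy is conserved. That is, the internal energy $H$ obeys
\begin{equation}
\dot H=\sum_j\frac{{:}a_j^2{:}-{:}b_j^2{:}}{4\eta_j}, \label{balance}
\end{equation}
where the colons denote subtraction of the vacuum fluctuations.

(iii) The state is steady. After smearing in time, $v_j$, $\xi_j$, ${:}\xi_j^2{:}$ and $H$ have finite first and second moments, invariant under time translation. The incoming noise is thermal, in that $\xi_j$ and ${:}\xi_j^2{:}$ satisfy the KMS condition in their correlations with all of these fields.

Nothing is assumed about mixing or uniqueness of the steady state. In the Appendix we prove (i)--(iii) for (\ref{QLE}) whenever
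\begin{equation}
U=\sum_kU_ke^{ik\cdot x},\quad \sum_k\|U_k\|\,|k|^r<\infty\ \ \text{for all }r\ge0. \label{class}
\end{equation}
This includes every smooth periodic potential. The steady state is obtained there by averaging over long times.

Let $\Delta w=\sum_jF_j[x_j(t)-x_j(0)]$ be the work done in time $t$, and let $P=\sum_jF_j\bar v_j>0$ be the mean power. We write $\sigma$ for the standard deviation. Fix any frequency $\Omega>0$ and define
\begin{align}
L&=\frac{2\hbar}{\pi}\,\Cin(\Omega t),\quad \Cin(z)=\int_0^z\frac{1-\cos s}{s}\,ds,\\
E^2&=\int_{-\Omega}^{\Omega}\frac{d\omega}{2\pi}\,S_H(\omega).
\end{align}
Here $S_H$ is the spectral density of the fluctuations of $H$, defined in Sec.~III. By (iii), $E$ is finite and tends to zero with $\Omega$. At large $z$, $\Cin(z)=\ln z+\gamma+O(1/z)$.

The diffusion law is the inequality
\begin{equation}
\sigma(\Delta w)\ \ge\ \sqrt{PL}-2E-E_0, \label{main}
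\end{equation}
valid for all $t$, $T$ and $\Omega$, where
\begin{equation}
E_0^2=\frac{N\hbar^2}{24\pi^2}\Big(\Omega^2+\frac{4\Omega}{\pi t_{th}}\Big)+NP_T\,(L+2k_BTt). \label{E0}
\end{equation}
The quantity $P_T=\pi(k_BT)^2/12\hbar$ is the thermal energy flux in one channel. The system enters (\ref{main}) only through $P$, $N$ and $E$. We now discuss this law and its extensions in four cases.

\subsection*{Case 1: Absolute zero}

At $T=0$ both $E$ and $E_0$ are independent of $t$, so that
\begin{equation}
\liminf_{t\to\infty}\frac{\Var(\Delta w)}{\ln t}\ \ge\ \frac{2\hbar P}{\pi}. \label{zero}
\end{equation}
When only one force acts, this is (\ref{new}). If $S_H$ is bounded near $\omega=0$, one has the stronger statement $\Var(\Delta w)\ge(2\hbar P/\pi)\ln t-\mathrm{const}$.

The coefficient is optimal for every value of $\bar v/F$, since the free particle attains it by (\ref{old}). Some strongly nonlinear systems attain it too. Let $m_j$ and $F_j$ both be proportional to $\eta_j$, and let $U$ be any potential invariant under a common translation of the $x_j$. Summing (\ref{QLE}) over $j$ shows that the centre of mass is a free Brownian particle. The work is proportional to its displacement, and (\ref{zero}) is an equality.

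Autonomy is essential. A particle held in a harmonic trap that is moved externally at speed $F/\eta$ has bounded variance. An autonomous system can imitate this only for a limited time. Since $\Cin(z)>\ln z$, a variance $\Var(\Delta w)\le\sigma_0^2$ requires
\begin{equation}
\Omega t\le\exp\big[\pi(\sigma_0+2E+E_0)^2/2\hbar P\big].
\end{equation}

\subsection*{Case 2: Quantum regime at finite temperature}

The last term of (\ref{E0}) is small compared with $PL$ if $\Omega t\gg1$ and
\begin{equation}
NP_T\ll P,\qquad t\ll t_{th}\,\frac{P}{NP_T}. \label{window}
\end{equation}
In this window (\ref{main}) has the same form as at $T=0$. For a strongly driven system the window extends far beyond the thermal time.

\subsection*{Case 3: An arbitrary displacement}

Now let $y=\sum_jc_jx_j$ be any real combination of the coordinates, with velocity $u$ and drift $\bar u$. It could be the hand of a clock, on which no external force acts. Put
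\begin{gather}
\nu=\sum_j\frac{c_j^2}{\eta_j},\qquad \Pm=\sum_j\frac{F_j^2}{\eta_j},\nonumber\\
P_*(\omega)=\Pm+4NP_T+\frac{N\hbar\omega^2}{12\pi}.
\end{gather}
Then, for all $t$, $T$ and $\Omega$,
\begin{equation}
\sigma(\Delta y)\ \ge\ \frac{|\bar u|\,L-2E\sqrt{\nu L}}{\sqrt{P_*(\Omega)L}+4E}. \label{hand}
\end{equation}
At $T=0$, letting first $t\to\infty$ and then $\Omega\to0$ gives
\begin{equation}
\liminf_{t\to\infty}\frac{\Var(\Delta y)}{\ln t}\ \ge\ \frac{2\hbar}{\pi}\,\frac{\bar u^2}{\Pm}. \label{hand0}
\end{equation}
The free particle again gives equality.

One cannot in general replace $\Pm$ by $P$. Take a free particle in a plane with a Lorentz force of coefficient $B$, and let $y$ be transverse to $F$. Its drift is $|\bar u|=|BF|/(\eta^2+B^2)$, and its variance grows as $(2\hbar/\pi)\,\eta\,(\eta^2+B^2)^{-1}\ln t$. This exceeds (\ref{hand0}) by the factor $1+\eta^2/B^2$, whereas $\Pm/P=1+B^2/\eta^2$. The replacement therefore fails for $|B|>\eta$.

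\subsection*{Case 4: Faster than logarithmic spreading}

Let $\chi(\omega)$ be the linear response of $u$ to a relative modulation of all the forces at frequency $\omega$. When the static limit is regular, $\chi(0)=\sum_jF_j\,\partial\bar u/\partial F_j$, so Ohm's law reads $\chi(0)=\bar u$. Suppose that either

(a) $T>0$ and $\bar u\ne0$, or

(b) $T=0$ and $|\bar u-\chi(\omega)|\ge\kappa>0$ for all small $\omega$.

\noindent Then
\begin{equation}
\lim_{t\to\infty}\frac{\Var(\Delta y)}{(\ln t)^2}=\infty. \label{fast}
\end{equation}
If moreover $S_H\le s_0$ near $\omega=0$, the growth is at least linear. With $D=\liminf\Var(\Delta y)/2t$, the two cases give respectively
\begin{equation}
D\ge\frac{\bar u^2}{\big(\sqrt{\beta P_*(0)}+\sqrt{8s_0}/\hbar\big)^2},\qquad D\ge\frac{\hbar^2\kappa^2}{8s_0}. \label{D}
\end{equation}
The second of these is a lower bound on shot noise in terms of the departure from Ohm's law.

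\section{Positivity conditions}

For stationary Hermitian fields $A$ and $B$, with their means removed, let
\begin{equation}
W_{AB}(\omega)=\int dt\,e^{i\omega t}\langle A(t)B(0)\rangle.
\end{equation}
Wightman positivity says that $W$ is a positive matrix-valued measure. We keep only its absolutely continuous part. The density of that part is positive and obeys the same linear relations, and the discarded part can only add to a variance. Relations between densities are meant for almost every $\omega$.

Define the noise and commutator spectra
\begin{align}
S_{AB}&=\tfrac12\big[W_{AB}(\omega)+W_{BA}(-\omega)\big],\nonumber\\
C_{AB}&=W_{AB}(\omega)-W_{BA}(-\omega),
\end{align}
and write $S_A=S_{AA}$. Applying the Cauchy--Schwarz inequality to $W(\omega)$ and $W(-\omega)$ gives
\begin{equation}
|S_{AB}|\le\sqrt{S_AS_B},\qquad |C_{AB}|\le2\sqrt{S_AS_B}. \label{CS}
\end{equation}
In particular, $\sqrt{S_A}$ obeys the triangle inequality.

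If $A$ is a combination of the $\xi_j$ and ${:}\xi_j^2{:}$, the KMS condition reads $C_{AB}=2\tanh(\beta\hbar\omega/2)S_{AB}$. With $\vartheta=\tanh(\beta\hbar|\omega|/2)$, we then have
\begin{equation}
S_A=\frac{|C_{AA}|}{2\vartheta},\qquad |C_{AB}|\le2\vartheta\sqrt{S_AS_B}. \label{KMS}
\end{equation}

To pass from frequency to time we use the norm
\begin{equation}
\|f\|_t^2=\int_{-\Omega}^{\Omega}\frac{d\omega}{2\pi}\,\frac{4\sin^2(\omega t/2)}{\omega^2}\,f(\omega)^2.
\end{equation}
The same integral of $S_u$ over all frequencies is the continuous part of $\Var(\Delta y)$. Hence
\begin{gather}
\|\sqrt{S_u}\|_t\le\sigma(\Delta y),\quad \|\sqrt{\hbar|\omega|}\|_t^2=L,\quad \|1\|_t^2\le t,\nonumber\\
\|\omega f\|_t^2\le4\int_{-\Omega}^{\Omega}\frac{d\omega}{2\pi}f^2,\qquad \|\omega\sqrt{S_H}\|_t\le2E. \label{norms}
\end{gather}

Finally, let $\phi$ be a free field with the commutator (\ref{ccr}), possibly shifted by a constant, and let $\Theta={:}\phi^2{:}/4\eta$ be its energy flux. Write $A(f)=\int f(t)A(t)\,dt$. Wick's theorem gives the standard relations \cite{CFT}
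\begin{align}
[\Theta(f),\phi(g)]&=i\hbar\,\phi(fg'), \label{prim}\\
[\Theta(f),\Theta(g)]&=i\hbar\,\Theta(fg'-f'g)-\frac{i\hbar^2}{24\pi}\int fg'''. \label{vir}
\end{align}
The operator terms come from single contractions. The last term comes from the vacuum correlator $\langle\Theta(t)\Theta(0)\rangle=\hbar^2/[8\pi^2(t-i0)^4]$. If $\Theta$ is a sum over $N$ channels, then in any steady state
\begin{equation}
C_{\Theta\Theta}=2\hbar\omega\,\langle\Theta\rangle+\frac{N\hbar^2\omega^3}{24\pi}. \label{Cvir}
\end{equation}

\subsection*{Positivity and the first law}

The outgoing and incoming heat fluxes are
\begin{equation}
J=\sum_j\frac{{:}(b_j-F_j)^2{:}}{4\eta_j},\qquad J_0=\sum_j\frac{{:}\xi_j^2{:}}{4\eta_j}.
\end{equation}
Expanding the squares and using (\ref{io}) and (\ref{balance}), we obtain the first law,
\begin{equation}
J=\dot w-\dot H+J_0,\qquad \dot w=\sum_jF_jv_j. \label{first}
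\end{equation}
Since $\langle J_0\rangle=NP_T$ and $\langle\dot H\rangle=0$, its mean is $\langle J\rangle=P+NP_T\ge P$.

By (i), Eq.~(\ref{Cvir}) applies to $J$. Both of its terms have the sign of $\omega$, so (\ref{CS}) yields
\begin{equation}
S_J\ge\tfrac12|C_{JJ}|\ge\hbar|\omega|P. \label{heat}
\end{equation}
For the incoming flux, (\ref{KMS}) and (\ref{Cvir}) give the known equilibrium spectrum \cite{AP},
\begin{equation}
S_{J_0}=\frac{N\hbar|\omega|}{\vartheta}\Big(P_T+\frac{\hbar\omega^2}{48\pi}\Big).
\end{equation}
The triangle inequality applied to (\ref{first}) now shows that
\begin{equation}
\sqrt{\hbar|\omega|P}\le\sqrt{S_{\dot w}}+|\omega|\sqrt{S_H}+\sqrt{S_{J_0}}. \label{spec}
\end{equation}

Take the norm $\|\cdot\|_t$ of both sides. Using $\hbar|\omega|/\vartheta\le\hbar|\omega|+2k_BT$ and (\ref{norms}), we find
\begin{align}
\|\sqrt{S_{J_0}}\|_t^2&\le NP_T(L+2k_BTt)\nonumber\\
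&\quad+\frac{N\hbar}{12\pi}\int_{-\Omega}^{\Omega}\frac{d\omega}{2\pi}\,(\hbar|\omega|+2k_BT),
\end{align}
and the right side equals $E_0^2$. The other three norms are given by (\ref{norms}). This proves (\ref{main}).

If $T=0$ and $S_H$ is bounded near zero, (\ref{spec}) implies $S_{\dot w}\ge\hbar|\omega|P-O(|\omega|^{3/2})$. The error contributes at most a constant times $\int_0^\Omega\omega^{-1/2}d\omega$ to the variance. This gives the refinement stated in Case 1.

\subsection*{Positivity and the rescaling of time}

The total incoming flux is
\begin{equation}
G=\sum_j\frac{{:}a_j^2{:}}{4\eta_j}=\frac{\Pm}{4}+Z+J_0,\quad Z=\sum_j\frac{F_j\xi_j}{2\eta_j}.
\end{equation}
By (\ref{balance}), the total outgoing flux, smeared with $f$, is $G(f)+H(f')$. Hence (\ref{prim}) gives
\begin{align}
[G(f),a_j(g)]&=i\hbar\,a_j(fg'),\nonumber\\
[G(f)+H(f'),b_j(g)]&=i\hbar\,b_j(fg').
\end{align}
Subtract, multiply by $c_j/2\eta_j$, and sum over $j$. With $\zeta=\sum_jc_j\xi_j/2\eta_j$, the result is
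\begin{equation}
[G(f),u(g)]+[H(f'),u(g)-\zeta(g)]=i\hbar\,u(fg').
\end{equation}
This expresses the fact that speeding up both the input and the system speeds up the motion. Its expectation value, in the frequency domain, is
\begin{equation}
\hbar\omega\,\bar u=C_{Gu}+i\omega\,(C_{Hu}-C_{H\zeta}). \label{ward}
\end{equation}

From (\ref{ccr}), (\ref{KMS}) and (\ref{Cvir}),
\begin{equation}
S_\zeta=\frac{\hbar|\omega|\,\nu}{4\vartheta},\qquad S_G=\frac{\hbar|\omega|\,P_*(\omega)}{4\vartheta}.
\end{equation}
We bound $C_{Gu}$ and $C_{H\zeta}$ by (\ref{KMS}), and $C_{Hu}$ by (\ref{CS}). After division by $|\omega|$, Eq.~(\ref{ward}) becomes
\begin{align}
\hbar|\bar u|&\le\Big(\sqrt{\hbar P_*\vartheta/|\omega|}+2\sqrt{S_H}\Big)\sqrt{S_u}\nonumber\\
&\quad+\sqrt{\hbar\nu|\omega|\vartheta\,S_H}. \label{master}
\end{align}
Wherever the terms in $S_H$ are negligible, this reads $S_u\ge\hbar|\omega|\coth(\beta\hbar|\omega|/2)\,\bar u^2/P_*$. That is the FDT spectrum underlying \cite{SSS}, with effective mobility $\bar u^2/P_*$.

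Multiply (\ref{master}) by $|\omega|$ and integrate with the weight that defines $\|\cdot\|_t$. Using $\vartheta\le1$, Cauchy--Schwarz and (\ref{norms}), we get
\begin{equation}
|\bar u|L\le\big(\sqrt{P_*(\Omega)L}+4E\big)\,\sigma(\Delta y)+2E\sqrt{\nu L},
\end{equation}
which is (\ref{hand}).

It remains to treat Case 4. We claim that in both (a) and (b), for small $\omega$,
\begin{equation}
\hbar\kappa\le\Gamma(\omega)\sqrt{S_u}+\sqrt{\hbar\nu|\omega|S_H}, \label{gap}
\end{equation}
with $\kappa>0$ and $\Gamma$ locally square integrable.

In case (a), use $\vartheta\le\beta\hbar|\omega|/2$ in the first term of (\ref{master}). This gives (\ref{gap}) with $\kappa=|\bar u|$ and
\begin{equation}
\Gamma=\hbar\sqrt{\beta P_*/2}+2\sqrt{S_H}.
\end{equation}

In case (b), note that $(i/\hbar)[Z(f),\xi_j(t)]=F_jf'(t)$. Thus $Z$ generates a relative modulation of the forces, and Kubo's formula for the response is $C_{Zu}=\hbar\omega\,\chi^*(\omega)$. Eq.~(\ref{ward}) then reads
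\begin{equation}
\hbar\omega\,(\bar u-\chi^*)=C_{J_0u}+i\omega\,(C_{Hu}-C_{H\zeta}).
\end{equation}
Applying (\ref{CS}) to each term gives (\ref{gap}) with
\begin{equation}
\Gamma=\hbar\sqrt{N|\omega|/12\pi}+2\sqrt{S_H}.
\end{equation}

Now integrate (\ref{gap}) in the same way as (\ref{master}). With $\Gamma_\Omega^2=\int_{-\Omega}^\Omega\Gamma^2d\omega/2\pi$, we obtain
\begin{equation}
\kappa L\le2\Gamma_\Omega\,\sigma(\Delta y)+2E\sqrt{\nu L}.
\end{equation}
Therefore $\liminf\sigma(\Delta y)/\ln t\ge\hbar\kappa/\pi\Gamma_\Omega$ for every small $\Omega$. Since $\Gamma_\Omega\to0$ as $\Omega\to0$, this proves (\ref{fast}).

If $S_H\le s_0$ near zero, the last term of (\ref{gap}) vanishes as $\omega\to0$, so $S_u\ge\hbar^2\kappa^2/\Gamma^2-o(1)$. The weight in $\|\cdot\|_t^2$, divided by $t$, tends to a delta function. Hence $2D\ge\liminf_{\omega\to0}S_u$, which gives (\ref{D}).

\smallskip
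\noindent{\bf REMARK:}
Apart from its $\omega^3$ term, Eq.~(\ref{Cvir}) says that the heat flux at $T=0$ has the same mean commutator as the velocity of a massless Brownian particle of mobility $P$. The step response that was postulated for the position in \cite{SS} is therefore a general property of the emitted heat. This is why the logarithm does not depend on the mechanism.

\section{Conclusion}

We have shown that the logarithmic law of \cite{SS,SSS} has a domain of validity much wider than that of the FDT. At absolute zero it is the minimal spreading of a steadily driven autonomous system, with the mobility replaced by $\bar v/F$. Equivalently, the classical uncertainty relation has a zero-temperature counterpart in which $k_BT\,t$ is replaced by $(\hbar/\pi)\ln t$. This counterpart holds in the presence of inertia, coherence and interactions, and its constant cannot be improved. A positive temperature or a departure from Ohm's law forces growth faster than $(\ln t)^2$.

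These results are lower bounds. A typical potential should produce shot noise and lie well above them. They give no information when the drift vanishes, and we do not know whether the exponent 2 in (\ref{fast}) is optimal.

We have also restricted ourselves to Ohmic baths. The proof of (\ref{zero}) uses only the first law and the algebra (\ref{vir}), which also holds in fermionic leads. For a conductor whose steady state has the corresponding properties, it bounds the variance of the number of transferred electrons by $(hI/\pi^2e^2V)\ln t$ from below, to leading order. An open channel attains this value \cite{LLL}. We have not verified the hypotheses for interacting conductors.

\textit{Experimental prospects}:
Eq.~(\ref{QLE}) describes a particle in a tilted optical lattice with linear friction, and also a resistively shunted Josephson junction \cite{FZ}. For the junction, (\ref{new}) says that the variance of the phase is asymptotically at least $(4V/IR_Q)\ln t$, where $I$ is the bias current, $V$ the mean voltage and $R_Q=h/4e^2$. The coefficient is thus fixed by one point on the dc characteristic. At $10$~mK one has $t_{th}\approx0.24$~ns and $P_T\approx5\times10^{-17}$~W. For $I=10$~nA and $V=10~\mu$V, the upper end of the window (\ref{window}) is about $0.5~\mu$s. A test at finite times would also need an estimate of $E$.

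\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section{Appendix: Details of calculations}

We verify (i)--(iii) for (\ref{QLE}) with a potential of the form (\ref{class}). The formulae are written for one coordinate. For several, the free paths defined below commute with one another, and each term containing $U'$ is summed over $j$. Let $\Psi$ be a vector representing the product of any internal state with the thermal state of $\xi$.

\textit{The dynamics.}
Let $R$ be given by (\ref{R}), and put $R_t(s)=R(t-s)$. Choose a smooth real function $h$, equal to $1/\eta$ for $s\le-2$ and to $0$ for $s\ge-1$, such that $\int h(s)e^{s/\tau}ds=0$. For $t>-1$ define the free path
\begin{equation}
q(t)=Ft/\eta+\xi(R_t-h).
\end{equation}
It has finite variance and solves (\ref{QLE}) with $U=0$. Its velocity is a stationary Gaussian field whose spectrum is $O(1/|\omega|)$ at high frequency.

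For $t\ge s>-1$, direct integration gives
\begin{gather}
\textstyle\int R_tR_s'=-\eta^{-2}\big(1-\tfrac12e^{-(t-s)/\tau}\big),\quad \int hR_s'=0,\nonumber\\
\textstyle\int R_th'=-\eta^{-2},\qquad \int hh'=-\tfrac12\eta^{-2}.
\end{gather}
Since $[\xi(f),\xi(g)]=2i\hbar\eta\int fg'$, it follows that $[q(t),q(s)]=-i\hbar R(t-s)$ for $t\ge s$.

The free outgoing wave is $b^0=a-2\eta\dot q=m\ddot q-\eta\dot q$. For all $t,s>-1$ we have
\begin{align}
[\dot q(t),q(s)]&=-i\hbar\dot R(|t-s|),\nonumber\\
[\xi(t),q(s)]&=-2i\hbar\eta\dot R(s-t),\nonumber\\
[b^0(t),q(s)]&=2i\hbar\eta\dot R(t-s). \label{freecomm}
\end{align}
The fluctuating part of $b^0$ is obtained from $\xi$ by multiplying with $-(\eta+im\omega)/(\eta-im\omega)$. This factor has modulus one, so $b^0$ has the same commutators and the same vacuum subtraction as $\xi$.

Define the unitary $V(t)$ by $i\hbar\dot V=U(q(t))V$ and $V(0)=1$. Its Dyson series converges because $U$ is bounded. For any operator $Q$,
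\begin{equation}
V^\dagger(t)QV(t)=Q-\frac{i}{\hbar}\int_0^tds\,V^\dagger[Q,U(q(s))]V, \label{conj}
\end{equation}
where $V=V(s)$ under the integral. Write $U(s)=V^\dagger U(q(s))V$, and similarly $U'(s)$. If $A$ is linear in $\xi$ and $[A,q(s)]=i\hbar\rho(s)$, then (\ref{conj}) becomes
\begin{equation}
V^\dagger(t)AV(t)=A+\int_0^tds\,\rho(s)\,U'(s). \label{lin}
\end{equation}
In particular,
\begin{equation}
x(t)=V^\dagger(t)q(t)V(t)=q(t)-\int_0^tds\,R(t-s)U'(s) \label{YF}
\end{equation}
solves (\ref{QLE}) for $t>0$. Comparing (\ref{io}) and (\ref{YF}) with (\ref{freecomm}) and (\ref{lin}), we find
\begin{equation}
b(t)=V^\dagger(t_1)\,b^0(t)\,V(t_1)\qquad(0<t<t_1).
\end{equation}
Thus $b$ is unitarily equivalent to $b^0$ on every bounded interval. This proves (i) and defines ${:}b^2{:}$.

\textit{The energy balance.}
Let $K^0=m\,{:}\dot q^2{:}/2$ and $G^0={:}(b^0)^2{:}/4\eta$. Since $a=m\ddot q+\eta\dot q$, the free motion satisfies
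\begin{equation}
G^0(f)=G(f)+K^0(f'). \label{freebal}
\end{equation}
If $Q$ is quadratic in $\xi$ and $(i/\hbar)[Q,q]=A$, then $[A,q]$ is a c-number. Consequently $(i/\hbar)[Q,U(q)]=\frac12\{A,U'(q)\}$, as one checks on each exponential in (\ref{class}). Define the linear field
\begin{equation}
A_s[g]=\int_s^\infty dt\,g(t)\,e^{-(t-s)/\tau}\,\dot q(t).
\end{equation}
By (\ref{freecomm}) and (\ref{conj}), the kinetic energy $K(t)=V^\dagger(t)K^0(t)V(t)$, smeared with $g$, is
\begin{equation}
K(g)=K^0(g)-\frac12\int_0^\infty ds\,V^\dagger\{A_s[g],U'(q(s))\}V. \label{kin}
\end{equation}
We take this as its definition and set $H=K+U$.

Next, for $t>s$,
\begin{equation}
b^0(t)\dot R(t-s)=\partial_t\big[\dot q(t)e^{-(t-s)/\tau}\big].
\end{equation}
Using (\ref{freecomm}) and integrating by parts,
\begin{align}
\frac{i}{\hbar}[G^0(f),q(s)]&=-\int_s^\infty dt\,f(t)\,b^0(t)\dot R(t-s)\nonumber\\
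&=f(s)\dot q(s)+A_s[f']. \label{Gq}
\end{align}
Take $f$ supported in $(0,t_1)$ and put $Q=G^0(f)$ in (\ref{conj}). By (\ref{kin}), the term $A_s[f']$ converts $K^0(f')$ in (\ref{freebal}) into $K(f')$. The term $f\dot q$ contributes $-\int f\,\dot U\,ds=U(f')$, because $\frac12V^\dagger\{\dot q,U'(q)\}V=dU(s)/ds$. Therefore
\begin{equation}
V^\dagger(t_1)G^0(f)V(t_1)=G(f)+H(f'), \label{bal2}
\end{equation}
which is (ii).

The velocity at a sharp time has infinite variance, but it enters this calculation only through a total derivative. To justify the step, first replace $q(s)$ inside $U$ by a smooth average over a time $\epsilon$. The exponentials in the Dyson series then have Schwartz test functions, and commutators can be taken term by term. Eq.~(\ref{Gq}) acquires an error $\dot q(g_\epsilon)$, where $\int|g_\epsilon|$ and $\|\dot q(g_\epsilon)\Psi\|$ tend to zero with $\epsilon$. Its contribution vanishes by (\ref{est}) below. After the integration by parts, every term converges on $\Psi$. Since $G^0(f)$ is closed, $V(t_1)\Psi$ lies in its domain and (\ref{bal2}) holds on $\Psi$. The expectation values of (\ref{prim}) and (\ref{vir}) also pass to the limit.

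\textit{The steady state.}
Let $A=\dot q(g)$ and $\|g\|_1=\int|g|$. By (\ref{freecomm}), $|\rho|\le\|g\|_1/m$ and $\int|\rho|\le2\|g\|_1/\eta$. We have $\frac12\{A,U'\}=U'A+\frac12i\hbar\rho\,U''$, so (\ref{lin}) gives, for every $s$,
\begin{align}
\big\|\tfrac12\{A,U'(q(s))\}V(s)\Psi\big\|&\le\|U'\|\,\|A\Psi\|\nonumber\\
&\hspace{-2.2cm}+\Big(\frac{2\|U'\|^2}{\eta}+\frac{\hbar\|U''\|}{2m}\Big)\|g\|_1. \label{est}
\end{align}
Now let $g$ be a translate of a fixed smooth function, supported in $[t_0,t_0+1]$ with $t_0>0$. The field $A_s[g]$ vanishes for $s>t_0+1$. It has bounded variance for $t_0\le s\le t_0+1$, and equals $e^{-(t_0-s)/\tau}A_{t_0}[g]$ for $s<t_0$. By (\ref{est}), the integral in (\ref{kin}) is bounded on $\Psi$ uniformly in $t_0$.

The norm $\|K^0(g)\Psi\|$ is finite by Wick's theorem and independent of $t_0$. Since $U$ is bounded, $\|H(g)\Psi\|$ is bounded uniformly in $t_0$. The same holds for $\|v(g)\Psi\|$, because $\|v-\dot q\|\le\|U'\|/\eta$ by (\ref{YF}). All these bounds are continuous seminorms in $g$.

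Average the one- and two-point functions of $v$, $\xi$, ${:}\xi^2{:}$ and $H$ over time translations in $[0,t_2]$. By the uniform bounds and a diagonal argument, the averages converge along a sequence $t_2\to\infty$. Every such limit is translation invariant and positive. It obeys the linear identities used in Sec.~III, since each translate does. The bound on $v-\dot q$ shows that the averaged mean square displacements converge as well.

Finally, $v$ and $H$ are built from $\xi$ and the internal matrices, and $\Psi$ is a product with the thermal state of $\xi$. The KMS condition for $\xi$ and ${:}\xi^2{:}$ therefore holds before averaging. It is linear and translation covariant, so it holds in the limit. This proves (iii).

In each limit $\eta\bar v=F-\langle U'\rangle$. Hence $P>0$ at least whenever $|F|>\|U'\|$.

\end{document}
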